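# Triangles with a minuscule side: a short proof without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a Weyl group and $a$ a minuscule vector. Cornut proved, type by type, that the polynomial invariants of the stabilizer $W_a$ are generated by the invariants of $W$ and their translates by $a$. He deduced a congruence theorem for triangles with a minuscule side. We prove both results uniformly, by an induction on degree. The only inputs are textbook facts about alcoves and an identity for dihedral groups, whose proof is included.

## 1. Introduction

Let $R$ be a reduced root system in a Euclidean space $V$. It need not be irreducible or span $V$. Let $W$ be its Weyl group and $S$ the algebra of real polynomial functions on $V$. Following Cornut, call $a\in V$ *minuscule* if, on each irreducible component of $R$, the function $\alpha\mapsto(\alpha,a)$ takes at most three values.

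**Theorem A** (Cornut [C]). *Let $a\in V$ be minuscule, with stabilizer $W_a\subset W$.*

1. *The algebra $S^{W_a}$ is generated by the polynomials $f\in S^W$ and their translates $v\mapsto f(v+a)$.*
2. *If $b'\in Wb$ and $a+b'\in W(a+b)$, then $b'\in W_ab$.*

Part (2) is a statement about triangles. Suppose that $a+b+c=0=a'+b'+c'$ and that $a',b',c'$ are separately $W$-conjugate to $a,b,c$. After reducing to $a'=a$, part (2) gives a single element of $W$ carrying $(a,b,c)$ to $(a',b',c')$.

### Previous work

Cornut's proof is the only one I know of in the literature. It goes through the classification of minuscule coweights and treats the types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$ and $E_7$ in turn. It uses explicit generators for the rings of invariants, including Mehta's [M] for $E_6$. It also needs coordinate computations with the exceptional orbits of 27 and 56 vectors.

Closely related algebras occur in the equivariant cohomology of the affine Grassmannian [BF] and as centres of Kostant algebras [H]. These suggest case-free approaches, but with much heavier tools.

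### What is new

The contribution of this note is a short, elementary, case-free proof of all of Theorem A. It uses no classification, no generators for any ring of invariants, and not even Chevalley's theorem.

We prove a more general statement. Let $\Gamma$ be the affine Weyl group of $R$, with simple reflections $(s_i)_{i\in N}$. For $I\subset N$, let $S^I$ be the algebra of polynomials fixed by all $s_i$ with $i\in I$.

**Theorem B.** *For all $I,J\subset N$, the algebra $S^{I\cap J}$ is generated by $S^I$ and $S^J$.*

The idea is to construct a linear section of the multiplication map $S^I\otimes S\to S$ that sends $S^{I\cap J}$ into $S^I\otimes S^J$.

For finite Coxeter groups, the analogue of Theorem B follows from the condition $(\star)$ on dual bases proved in [EKLP]. For Theorem A we need it for an infinite group. Our tools are the divided differences of [BGG] and [D]. The idea of solving divided difference equations through the vanishing of the first cohomology of an affine Weyl group appears in Kashiwara–Shimozono [KS, §§5–7]. The Lemma in Section 3 is an elementary additive version of it. Building an intertwining map one degree at a time is familiar from Dunkl's theory [Du].

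Sections 2 and 3 contain the proof. Section 4 gives a separate one-paragraph proof of part (2) alone.

## 2. Theorem B implies Theorem A

The affine Weyl group $\Gamma$ is generated by the reflections in the hyperplanes $(\alpha,v)=k$, for $\alpha\in R$ and $k\in\mathbb Z$. It acts on $S$ by $(\gamma f)(v)=f(\gamma^{-1}v)$. A positive system $R^+$ determines the closed alcove
$$C=\{v\in V:\ 0\le(\alpha,v)\le1\ \text{ for all }\alpha\in R^+\},$$
and the $s_i$ $(i\in N)$ are the reflections in the walls of $C$. We use the following standard facts [B, Ch. V §3 and Ch. VI §2].

- **(F1)** $\Gamma=Q^\vee\rtimes W$, where the coroot lattice $Q^\vee$ acts by translations.
- **(F2)** $\Gamma$ is presented by the generators $s_i$ and the relations $s_i^2=1$ and $(s_is_j)^{m_{ij}}=1$. The latter is imposed when $i\ne j$ and the order $m_{ij}$ of $s_is_j$ is finite. In that case the two walls meet at the angle $\pi/m_{ij}$.
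- **(F3)** Every $\Gamma$-orbit meets $C$. The stabilizer of a point of $C$ is generated by the $s_i$ that fix it.

Let $a$ be minuscule. On each component of $R$, the set of values $(\alpha,a)$ is stable under negation, so it lies in $\{0,\pm\lambda\}$ for some $\lambda>0$. Rescaling the components does not change $W$, so we may assume that $(\alpha,a)\in\{0,\pm1\}$ for all $\alpha\in R$.

Put $p=-a$ and choose $R^+$ so that $p$ is dominant. Then **both $0$ and $p$ lie in $C$**. Set
$$I=\{i\in N: s_i(0)=0\},\qquad J=\{i\in N:s_i(p)=p\}.$$
By (F1) and (F3), $S^I=S^W$. Each $(\alpha,p)$ is an integer, so $\Gamma$ contains the reflections in all the hyperplanes $(\alpha,v-p)=0$. Hence the stabilizer of $p$ in $\Gamma$ consists of the maps
$$v\mapsto p+w(v-p),\qquad w\in W.\tag{1}$$
By (F3), $S^J$ is therefore the set of translates $v\mapsto f(v-p)=f(v+a)$ with $f\in S^W$.

Both $S^I$ and $S^J$ lie in $S^{W_a}$. Also $S^{W_a}\subset S^{I\cap J}$, since $s_i\in W_a$ for $i\in I\cap J$. Theorem B now gives part (1) of Theorem A.

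Under the hypotheses of part (2), part (1) shows that every $W_a$-invariant polynomial takes the same value at $b$ and $b'$. Applying this to $v\mapsto\prod_{w\in W_a}\|v-wb\|^2$ gives $b'\in W_ab$. ∎

## 3. Proof of Theorem B

Let $\ell_i\in S$ be the signed distance to the $i$-th wall, positive inside $C$. The divided difference
$$\partial_if=\frac{f-s_if}{\ell_i}$$
maps $S$ to $S$ and lowers degrees. Its kernel is the ring of $s_i$-invariants, it is linear over that ring, and $\partial_i^2=0$.

Let $i\ne j$ with $m=m_{ij}<\infty$. Write $B_{ij}=\cdots\partial_i\partial_j$ for the alternating product of $m-1$ factors whose rightmost factor is $\partial_j$. Let $\Delta$ be the product of the signed distances to the $m$ mirrors of the dihedral group $\langle s_i,s_j\rangle$, each positive inside $C$. Demazure's formula [D, Prop. 3] in rank two reads
$$\sum_{w\in\langle s_i,s_j\rangle}\det(w)\,w\;=\;\Delta\,B_{ij}\partial_i\;=\;\Delta\,B_{ji}\partial_j.\tag{2}$$
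A proof is given in the appendix. In particular, the braid relation $B_{ij}\partial_i=B_{ji}\partial_j$ holds.

### Solving divided difference equations

As in the Poincaré lemma, the obvious necessary conditions for solving $\partial_iF=g_i$ are sufficient.

**Lemma.** *Let $g_i\in S$ $(i\in N)$ satisfy $\partial_ig_i=0$ for all $i$, and $B_{ij}g_i=B_{ji}g_j$ whenever $i\neq j$ and $m_{ij}<\infty$. Then there is $F\in S$ with $\partial_iF=g_i$ for all $i\in N$.*

*Proof.* Put $c_i=\ell_ig_i$. Since $g_i$ is $s_i$-invariant, we have $s_ic_i=-c_i$ and $\partial_ic_i=2g_i$. We seek a common fixed point of the affine maps
$$\sigma_i:S\to S,\qquad \sigma_i(F)=s_iF+c_i.$$

*Step 1: the $\sigma_i$ define an action of $\Gamma$.* Clearly $\sigma_i^2=1$. Let $i\ne j$ with $m=m_{ij}<\infty$, and put $r=s_is_j$ and $P=1+r+\dots+r^{m-1}$. Then $\sigma_i\sigma_j(F)=rF+c_i-rc_j$. Since $Pr=P$, we get
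$$(\sigma_i\sigma_j)^m(F)=F+Pc_i-Pc_j.$$
The left side of (2) equals $P(1-s_i)$. Applying (2) to $c_i$ and dividing by $2$ gives $Pc_i=\Delta B_{ij}g_i$. In the same way $Pc_j=\Delta B_{ji}g_j$. These agree by hypothesis, so $(\sigma_i\sigma_j)^m=1$.

By (F2), we obtain an action $\sigma$ of $\Gamma$ on $S$ by affine maps. Its linear part is the usual action: $\sigma(\gamma)(F+u)=\sigma(\gamma)F+\gamma u$.

*Step 2: this action has a fixed point.* Choose linear coordinates $x_1,\dots,x_d$ on $V$ such that $Q^\vee$ is generated by the unit translations $t_1,\dots,t_n$ along the first $n$ axes.

Suppose that $F$ is fixed by $\sigma(t_1),\dots,\sigma(t_{k-1})$. Translations commute, so $\sigma(t_k)F$ is fixed by these maps too. Hence $h=\sigma(t_k)F-F$ is periodic in $x_1,\dots,x_{k-1}$. Being a polynomial, it involves only $x_k,\dots,x_d$.

The difference operator $1-t_k$ is surjective on $\mathbb R[x_k]$, so $h=u-t_ku$ for some $u\in\mathbb R[x_k,\dots,x_d]$. Then $F+u$ is fixed by $\sigma(t_1),\dots,\sigma(t_k)$.

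By induction, the fixed points of $\sigma(Q^\vee)$ form a nonempty affine subspace of $S$. This subspace is stable under $\sigma(W)$, because $Q^\vee$ is normal. By (F1), the barycentre of any $\sigma(W)$-orbit in it is fixed by all of $\sigma(\Gamma)$. ∎

### A section of the multiplication map

Fix $I\subset N$, and let $\mu:S^I\otimes_{\mathbb R}S\to S$ be multiplication. Let each $\partial_i$ act on $S^I\otimes S$ through the second factor. The Lemma holds for $S^I\otimes S$ as well: apply it to each coordinate in a basis of $S^I$.

Define operators on $S$ by
$$d_i=\partial_i\quad(i\in I),\qquad d_i=0\quad(i\notin I).$$
They satisfy $d_i^2=0$ and the same braid relations as the $\partial_i$. Indeed, if $i$ or $j$ is not in $I$, then both sides of the braid relation contain a zero factor.

**Proposition.** *There is a linear map $L:S\to S^I\otimes S$ such that*
$$\mu L=\mathrm{id}\qquad\text{and}\qquad \partial_iL=Ld_i\quad\text{for all }i\in N.$$

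*Proof.* Suppose that $L$ has been defined, with these properties, on polynomials of degree less than $e$. For $e=0$ this is the zero space. It suffices to define $Lf$ for each monomial $f$ of degree $e$.

Put $g_i=Ld_if$. By the induction hypothesis, $\partial_ig_i=Ld_i^2f=0$, and for $i\ne j$ with $m_{ij}<\infty$,
$$B_{ij}g_i=L(\underbrace{\cdots d_jd_i}_{m_{ij}}f)=L(\underbrace{\cdots d_id_j}_{m_{ij}}f)=B_{ji}g_j.$$
The Lemma gives $F\in S^I\otimes S$ with $\partial_iF=Ld_if$ for all $i\in N$.

For $i\in I$, the operator $\partial_i$ is $S^I$-linear, so
$$\partial_i\mu F=\mu\partial_iF=\mu L\partial_if=\partial_if.$$
Thus $f-\mu F$ lies in $S^I$, and we may set
$$Lf=F+(f-\mu F)\otimes1.$$
Then $\mu Lf=f$. The added term is killed by every $\partial_i$, so $\partial_iLf=Ld_if$. ∎

*Proof of Theorem B.* Both $S^I$ and $S^J$ lie in $S^{I\cap J}$. Conversely, let $f\in S^{I\cap J}$ and $j\in J$. Then $d_jf=0$: either $j\in I$ and $s_j$ fixes $f$, or $j\notin I$ and $d_j=0$. Hence $\partial_jLf=0$ for all $j\in J$, which means that $Lf\in S^I\otimes S^J$. Therefore $f=\mu Lf$ is a sum of products of an element of $S^I$ and an element of $S^J$. ∎

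This completes the proof of Theorem A.

*Example.* In rank one, take $C=[0,1]$, $S^I=\mathbb R[x^2]$ and $S^J=\mathbb R[(x-1)^2]$. The construction gives
$$Lx=\tfrac12(x^2+1)\otimes1-\tfrac12\otimes(x-1)^2.$$

## 4. The triangle statement without polynomials

Part (2) of Theorem A also has a direct proof, by a chamber argument of the kind used for translation functors [J, II.7]. It needs one more standard fact: a finite reflection group permutes its closed chambers transitively, and each closed chamber meets each orbit exactly once [B, Ch. V §3].

Normalize as in Section 2, so that $0$ and $p=-a$ lie in $C$. By the hypotheses and (1), we have $b'=wb=\gamma b$, where $w\in W$ and where $\gamma\in\Gamma$ fixes $p$. Let $G$ be the stabilizer of $b'$ in $\Gamma$. It contains $w\gamma^{-1}$, and it is a finite reflection group by (F1) and (F3). Each of the alcoves $C$ and $wC$ lies in a closed chamber of $G$. So we can choose $g\in G$ such that $C$ and $gwC$ lie in the same closed chamber. That chamber contains the four points
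$$0,\qquad gw(0)=g(0),\qquad p,\qquad gw(p)=(gw\gamma^{-1})(p).$$
The first two are $G$-conjugate, hence equal, and so are the last two. Thus $gw$ fixes $0$ and $p$, that is, $gw\in W_a$. Finally $gw(b)=g(b')=b'$. ∎

## Appendix: proof of the dihedral identity (2)

Put $D=\langle s_i,s_j\rangle$ and
$$E=\Delta^{-1}\sum_{w\in D}\det(w)\,w,\qquad T=\partial_i\partial_j\cdots\quad(m\text{ factors}).$$
By the symmetry between $i$ and $j$, it suffices to prove $T=E$.

An anti-invariant polynomial vanishes on every mirror, so it is divisible by $\Delta$. Thus $E$, like $T$, is an $S^D$-linear operator on $S$ that lowers degrees by at least $m$.

Extend scalars to $\mathbb C$. On a plane perpendicular to the intersection of the mirrors, choose a complex coordinate $z$ in which $\Delta$ is proportional to $z^m-\bar z^m$. The remaining coordinates are $D$-invariant, as are $z\bar z$ and $z^m+\bar z^m$. For $k>m$ we have
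$$z^k=(z^m+\bar z^m)\,z^{k-m}-(z\bar z)\,z^{k-m-1}\bar z^{m-1},$$
and likewise for $\bar z^k$. By induction on degree, $S$ is spanned over $S^D$ by $\Delta$ and the $z^k,\bar z^k$ with $0\le k<m$. Both operators kill these powers. Moreover $T\Delta$ is a constant and $E\Delta=2m$. Hence $T=\kappa E$ for a constant $\kappa$.

Now expand $T$ as a combination of elements of $D$ with rational functions as coefficients. The longest element $s_is_j\cdots$ arises only once, with coefficient
$$\frac{(-1)^m}{\ell_i\cdot s_i\ell_j\cdot s_is_j\ell_i\cdots}=\frac{(-1)^m}{\Delta},$$
because the $m$ factors in the denominator are the signed distances to the $m$ mirrors. This is also its coefficient in $E$. Distinct field automorphisms are linearly independent, so $\kappa=1$. ∎
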